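# Sharp Noise Threshold for Separation of Many Chaotic Signals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Recovery of $m$ chaotic logistic-map signals from their sum in Gaussian noise is studied for large $m$. It is proved that the separation threshold lies where the channel capacity equals the sum $\Lambda$ of the Lyapunov exponents, and that its relative width is $O(\sqrt{\ln m/m})$. For weaker noise, all the signals are recovered with accuracy far beyond the noise level, with no coding and no initial estimates. For stronger noise, no method does appreciably better than replacing each signal by its mean value. The previously proposed limit, based on the peak information production, is thus not a necessary condition. For fully developed chaos it overestimates the required signal-to-noise ratio in decibels by a factor of two.

Keywords: chaotic signal separation, noise threshold, Kolmogorov entropy, channel capacity, all-or-nothing transition

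PACS numbers: 05.45.Vx, 05.45.Tp, 89.70.-a

## 1. Introduction

When several chaotic oscillators act on one detector, the observer sees only the noisy sum of their signals. If the equations of the oscillators are known, the components can sometimes be extracted. This has been demonstrated numerically by means of synchronization [1, 2] and, with training data in place of equations, by reservoir computing [3]. How strong can the noise be?

Andreyev, Dmitriev and Efremova [4] separated two logistic-map signals by iterating the maps backward, and they observed a noise threshold. They explained it by requiring the channel capacity to exceed the largest amount of information $I_{\max}$ produced in one iteration. This heuristic estimate gave 20 dB, while their best algorithm needed 25–30 dB. They also pointed to the extension to $m>2$ sources.

The related rigorous results do not locate the threshold. For one source, Hen and Merhav [5] bounded the threshold signal-to-noise ratio from below in terms of the Lyapunov exponent. Capacity above the entropy is sufficient if the transmitter may encode the symbolic sequence [6]. Many chaotic signals can also share a channel after they are transformed and combined in a specially designed way [7, 8]. A physical sum involves no such encoding. Moreover, for many fixed chaotic systems Gaussian noise of any level prevents consistent recovery [9], so a sharp threshold should be sought in a limit.

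In this paper we find the threshold in the limit of many sources and prove matching bounds from both sides:

$$\mathrm{SNR}_{\rm dB}=\frac{20}{\ln 10}\sum_{i=1}^m\lambda_i+O\big(\sqrt{m\ln m}\big),\tag{1}$$

where $\lambda_i$ are the Lyapunov exponents. The transition is of the "all-or-nothing" kind known in sparse regression [10]. In our problem, however, there is no random measurement matrix, and all the parameters are fixed.

We first show that a modified backward iteration reaches the limit (1) when the final state of the sources is given. Next we show that every method fails completely on the other side of (1). Then we remove the need for the final state, which is the main difficulty.

## 2. Separation Method

Let the sources be the maps $x_i(k+1)=\mu_ix_i(k)(1-x_i(k))$, $i=1,\dots,m$, with $1\le\mu_i\le4$. They enter the channel with gains $a_i\in[1/K,1]$, where $K\ge1$ is fixed. The model of [4] has $a_i=1$. In the variables $z_i=a_i(x_i-1/2)\in[-1/2,1/2]$,

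$$z_i(k+1)=F_i(z_i(k)),\qquad F_i(z)=a_i(\mu_i-2)/4-b_iz^2,\qquad b_i=\mu_i/a_i .\tag{2}$$

Here $1\le b_i\le4K$, and $|F_i'|\le4$ on the range of $z_i$. The observer knows the maps and their invariant densities, and receives

$$u(k)=\sum_{i=1}^m z_i(k)+\sigma\eta(k),\qquad k=1,\dots,N,\tag{3}$$

where $\eta(k)$ is standard white Gaussian noise independent of the sources.

The sources are assumed to be chaotic in the following sense.

**(H1)** They are independent and stationary, with densities $\rho_i$ satisfying $\int\rho_i^{3/2}\le K$.

**(H2)** For a fixed sequence $\omega(n)$ decaying faster than every power of $n$, and for all Lipschitz $\varphi$ and bounded $\psi$,

$$|\mathrm{Cov}(\varphi(z_i(0)),\psi(z_i(n)))|\le\omega(n)\,\mathrm{Lip}(\varphi)\sup|\psi| .$$

Identical sources cannot be told apart from their sum alone. So when no state is given we also require

**(H3)** $|b_i-b_j|\ge m^{-K}$ for $i\ne j$.

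An explicit example is $\mu_i=4$, $a_i=m/(m+i)$. The density is the arcsine law, and conjugacy with the tent map gives $\omega(n)=2^{1-n}$.

The conditions are also typical. Suppose that a logistic map is topologically exact on its core, all its cycles are repelling, and the derivative along the critical orbit tends to infinity. Then it has an invariant density in $L^p$ for every $p<2$, with superpolynomial decay of correlations between Hölder and bounded observables [11]. By the uniform boundedness principle, this gives (H1) and (H2). It applies to almost every nonrenormalizable parameter without an attracting cycle [12], and these form a set of positive measure [13]. After a subset of small measure is discarded, $K$ and $\omega$ can be chosen uniformly, and (H3) can be met with all $a_i=1$.

Below, $c$ and $C$ denote positive constants that depend only on $K$ and $\omega$ and may change from line to line. Information is measured in nats, $H$ is discrete entropy, and $h$ is differential entropy. By Hölder's inequality,

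$$\Pr(z_i\in E)\le K|E|^{1/3}\tag{4}$$

for every set $E$ of length $|E|$. In particular, $\mathrm{Var}\,z_i\ge c$.

Write $z_i(k)=s_i(k)w_i(k)$, with amplitude $w_i=|z_i|$ and branch $s_i=\pm1$. The state $z(k+1)$ and the amplitude vector $w(k)$ determine each other. A backward step therefore amounts to finding the sign vector $s$ from

$$u=s\cdot w+\sigma\eta .$$

The amplitude $w_i$ has density $g_i(w)=\rho_i(w)+\rho_i(-w)$. Given $z(k+1)$, and hence all later states, the signs have distribution

$$P_w(s)=\prod_i p_i(s_i|w_i),\qquad p_i(s|w)=\rho_i(sw)/g_i(w).$$

The conditional density of the channel signal is

$$q_w(u)=\sum_sP_w(s)\,G_\sigma(u-s\cdot w),\tag{5}$$

where $G_\sigma$ is the centered Gaussian density of variance $\sigma^2$.

Invariance of $\rho_i$ means that $g_i(w)=|F_i'(w)|\rho_i(F_i(w))$. So the information in one branch choice is

$$\iota_i(k):=-\ln p_i(s_i(k)|w_i(k))=\ln|F_i'(z_i(k))|+\ln\rho_i(z_i(k+1))-\ln\rho_i(z_i(k)).\tag{6}$$

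All terms are integrable by (H1). Averaging gives the familiar identity $\mathbb E\iota_i=\lambda_i$, and thus $\lambda_i\le\ln2$.

The exponents are also bounded below. Let $\psi(z_i(n))$ be the most probable $n$th preimage of $z_i(n)$. It differs from $z_i(0)$ with probability at most $\mathbb E[1-e^{-\iota_i(0)-\dots-\iota_i(n-1)}]\le n\lambda_i$. Then (H2) gives $\mathrm{Var}\,z_i\le\omega(n)+n\lambda_i$. Fixing a large $n$, we get $\lambda_i\ge\lambda_0$ with $\lambda_0=\lambda_0(K,\omega)>0$.

Put

$$\Lambda=\sum_i\lambda_i,\qquad \Delta=\ln(1/\sigma)-\Lambda .$$

With $\mathrm{SNR}=\sigma^{-2}\sum_i\mathrm{Var}\,z_i$ and $\sigma\le1$, the capacity is $\frac12\ln(1+\mathrm{SNR})=\ln(1/\sigma)+O(\ln m)$. Up to this small term, $\Delta$ is the excess of the capacity over the mean information production.

The variables $\iota_i\ge0$ are independent and satisfy $\mathbb Ee^{\iota_i}\le2$. Bernstein's inequality gives

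$$\Pr\big(|\ln P_w(s)+\Lambda|>t\big)\le2e^{-ct^2/m},\qquad0<t\le m,\tag{7}$$

and likewise for any subset of the sources. For $\Delta>0$, call $s$ *admissible* if

$$P_w(s)\ge e^{-\Lambda-\Delta/2}.\tag{8}$$

**Backward rule.** Compute $w(k)$ from the current estimate of $z(k+1)$, and choose the admissible $s$ that minimizes $|u(k)-s\cdot w(k)|$. If there is none, choose arbitrarily.

This is the single-branch rule of [4] with the improbable combinations of branches excluded.

## 3. Efficiency Measures and Justification of the Method

We use a strict measure for success, namely simultaneous accurate recovery of all $m$ signals. To describe failure we use the normalized error

$$\mathcal E=\frac1{mN}\sum_{i=1}^m\sum_{k=1}^N\frac{\mathbb E(\tilde z_i(k)-z_i(k))^2}{\mathrm{Var}\,z_i}.$$

An observer who ignores the channel and outputs the mean values has $\mathcal E=1$. Let $T$ be the least positive integer with $\omega(T)\le1/m$. Then $T=m^{o(1)}$, and $T=O(\ln m)$ for exponential mixing.

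**Theorem.** *Assume (H1) and (H2), and fix an integer $\nu\ge1$. There is $A=A(\nu,K,\omega)\ge1$ such that the following holds for all sufficiently large $m$, with $\Delta_0=A\sqrt{m\ln m}$.*

*(i) Let $\Delta_0\le\Delta\le m$, and let $z(N+1)$ be given. The backward rule recovers all the signals on the whole interval exactly, with probability at least $1-Ne^{-c\Delta^2/m}$.*

*(ii) Let $-\Lambda\le\Delta\le-\Delta_0$. For every $N$ and every method, even one that is given $z(N+1)$,*

$$\mathcal E\ge1-CT\Big(\frac{\ln m}{|\Delta|}+\frac1N\Big).\tag{9}$$

*(iii) Let $\Delta\ge\Delta_0$, and assume (H3). There is a randomized estimate based on $u(1),\dots,u(N)$ alone such that, for every $k$ with $m\le k\le N-m^{2\nu+5}$,*

$$\Pr\Big(\max_i|\tilde z_i(k)-z_i(k)|>e^{-m^\nu}\Big)\le m^{-\nu}.\tag{10}$$

The observer can always add noise. So the guarantee of (i) at $\Delta=m$ can be attained for all weaker noise, and the bound (ii) at $\Delta=-\Lambda$ holds for all stronger noise. For long records and $m\to\infty$, the best $\mathcal E$ tends to 0 if $\Delta\ge\Delta_0$ and to 1 if $\Delta\le-\Delta_0$. This is the meaning of (1).

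The sum can be decoded because the dynamics supplies random amplitudes, so that the numbers $s\cdot w$ act as a random code. A single step resembles the random number partitioning problem [14], except that the signs are biased and depend on the amplitudes. The following estimate takes this dependence into account.

Let $E_B$ be the event that $g_i(w_i)\le B$ for all $i$. By (H1) and Markov's inequality,

$$\Pr(E_B^c)\le CmB^{-1/2}.\tag{11}$$

**Lemma 1.** *Draw $w$ from its stationary law, and then draw $s^1,\dots,s^{2r}$ independently from $P_w$. Put $d^j=s^j-s^{r+j}$. For every function $\Psi\ge0$ on $\mathbb R^r$,*

$$\mathbb E\big[\Psi(d^1\!\cdot w,\dots,d^r\!\cdot w);\ E_B,\ d^1,\dots,d^r\text{ linearly independent}\big]\le\big(m(2r+1)B\big)^r\int\Psi .$$

*Proof.* Linear independence means that the minor on some set $I$ of $r$ coordinates is nonzero. There are at most $m^r$ such sets. Fix $I$, and condition on the amplitudes and signs outside $I$.

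For $i\in I$, let $\varsigma$ be the pattern of the $2r$ signs in coordinate $i$. On $E_B$ the joint density of $(w_i,\varsigma)$ is at most $B\,M(\varsigma)$, where $M(\varsigma)$ is the largest probability of $\varsigma$ under independent tosses of a biased coin. Patterns with the same number of plus signs have the same maximizing bias, so $\sum_\varsigma M(\varsigma)\le2r+1$.

For fixed signs with a nonzero minor, the map $(w_i)_{i\in I}\mapsto(d^j\cdot w)_j$ is affine with a nonzero integer determinant. The integral of $\Psi$ over these amplitudes is therefore at most $\int\Psi$. Summing over the patterns and over $I$ proves the lemma. ∎

*Proof of (i).* Consider one step that starts from the correct $z(k+1)$, and take $B=e^{\Delta/8}$. Suppose that the true $s$ is admissible and $|\eta|\le B$. An error then requires an admissible $s'\ne s$ with $|(s-s')\cdot w|\le2B\sigma$.

By (8), the number of such $s'$ is at most $e^{\Lambda+\Delta/2}$ times their total $P_w$-probability. By Lemma 1 with $r=1$, the probability that one exists and $E_B$ holds is at most

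$$e^{\Lambda+\Delta/2}\cdot3mB\cdot4B\sigma=12me^{-\Delta/4}.$$

We add the probabilities of the excluded events, using (7), (11) and Chebyshev's inequality. The error probability of one step is then

$$P_{\rm err}\le12me^{-\Delta/4}+2e^{-c\Delta^2/m}+Cme^{-\Delta/16}+e^{-\Delta/4}\le e^{-c'\Delta^2/m},\tag{12}$$

with $c'=c'(K,\omega)>0$. The first error of the backward iteration occurs in a step that starts from the correct state. A union bound over the $N$ steps completes the proof. ∎

## 4. Nature of the Threshold

We now prove (ii). When the capacity is below $\Lambda$, a part of the sources already fills the channel, and almost no information about the others gets through. Put $D=-\Delta$ and note that $e^{-m}\le\sigma\le1$.

**The channel is filled.** Remove any set $S$ of $\lfloor D/2\rfloor$ sources, and let $v=s\cdot w+\sigma\eta$ be the noisy sum of the rest. Until (13), the symbols $s,w,P_w,q_w$ refer to these remaining sources. Their exponents sum to at least $\ln(1/\sigma)+D/2$.

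Take $B=m^4$, and let $E'$ be the event that $E_B$ holds and $P_w(s)\le\sigma$. For large $A$, (7) and (11) give $\Pr(E'^c)\le C/m$. If $s'$ is a second draw from $P_w$, then

$$\mathbb E[1_{E'}\,q_w(v)]=\mathbb E\big[1_{E'}\,G_{\sqrt2\sigma}((s-s')\cdot w)\big]\le1+3m^5 .$$

Indeed, the case $s'=s$ contributes at most $\sigma G_{\sqrt2\sigma}(0)\le1$, and Lemma 1 bounds the rest. Since $q_w\le1/\sigma\le e^m$, we have $\ln q_w\le\ln(1+1_{E'}q_w)+m1_{E'^c}$. Jensen's inequality now gives

$$h(v|w)=-\mathbb E\ln q_w(v)\ge-C\ln m .\tag{13}$$

**Little information about each source is received.** Write $U=(u(1),\dots,u(N))$ and $y=z(N+1)$, and let $Z_i$ be the trajectory of source $i$. The Gaussian entropy bound gives $h(U|y)\le\frac N2\ln(2\pi e(m+1))$.

To bound $h(U|Z_S,y)$, apply the chain rule in reverse time and add $z(k+1)$ to the conditioning in the $k$th term. Given $z(k+1)$, the later observations tell nothing more about $v(k)$. Hence $h(U|Z_S,y)\ge N h(v|w)$, and

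$$I(Z_S;U|y)\le CN\ln m .$$

The trajectories are independent given $y$. So the quantities $I_i=I(Z_i;U|y)$ satisfy $\sum_{i\in S}I_i\le I(Z_S;U|y)$. Averaging over $S$, we obtain

$$\frac1m\sum_iI_i\le\frac{CN\ln m}{D}.\tag{14}$$

**Little information means a large error.** Fix $i$ and put $\xi(k)=\mathbb E[z_i(k)|U,y]-\mathbb Ez_i$. The least possible mean square error at time $k$ is $\mathrm{Var}\,z_i-\mathbb E\xi(k)^2$. For $k\le N+1-T$ define

$$M(k)=z_i(k)-\mathbb E[z_i(k)|z_i(k+T)].$$

By (H2), the last conditional expectation is within $1/m$ of $\mathbb Ez_i$ in the $L^1$ norm. As $|\xi|\le1$,

$$\mathbb E\,\xi(k)M(k)\ge\mathbb E\xi(k)^2-1/m .$$

Let $k$ run over one residue class modulo $T$, and put $Y=\sum_k[4\xi(k)M(k)-2\xi(k)^2]$. The $M(k)$ are reverse martingale differences, each with conditional range of length at most 1. If $U$ and $Z_i$ were independent given $y$, successive use of Hoeffding's lemma would give $\mathbb Ee^Y\le1$. The variational formula for relative entropy therefore gives $\mathbb EY\le I_i$ under the true law.

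We sum over the $T$ classes and use $|\xi|\le1$ at the at most $T$ omitted times:

$$\frac1N\sum_{k=1}^N\mathbb E\xi(k)^2\le\frac{TI_i}{2N}+\frac2m+\frac TN .$$

Together with (14), $D\le m$ and $\mathrm{Var}\,z_i\ge c$, this proves (9). ∎

We can now compare (1) with the estimate of [4]. The value $I_{\max}\approx3.4$ bits used there is the sum of the maxima of $\log_2|F_i'|$ over the two attractors, whereas the mean production is 1.13 bits. For $m$ maps with $\mu_i=4$ the same prescription gives $I_{\max}=2m$ bits and demands about $12.04\,m$ dB. The true threshold is $(20\log_{10}2)\,m+o(m)\approx6.02\,m$ dB.

The peak value is irrelevant for two reasons. By (6), part of the fluctuation of $\ln|F_i'|$ is not branch information at all. By (7), the remaining fluctuations average out over the sources.

## 5. Separation without Initial Estimates

It remains to prove (iii). By adding noise we may assume $\Delta=\Delta_0$, so that $e^{-m}\le\sigma\le e^{-cm}$. Choose $A$ so large that the bound (12), and the bound (7) with $t=\Delta/2$, are at most $m^{-2\nu-4}$. A probability of order $O(m^{-2\nu-2})$ will be called *negligible*.

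As the estimate we take a trajectory $z'$ drawn from the conditional law of $z$ given $U$. This may be viewed as the multi-branch method of [4] with every branch and every final state retained and weighted by its probability. We shall use only one property of it: $(z',U)$ has the same law as $(z,U)$.

The proof has three stages. First, $z$ and $z'$ must give almost the same density (5). Second, this density reveals the amplitudes, up to a small list of alternatives. Third, the dynamics selects the right alternative and assigns it to the right source.

### 5.1. The observer learns the density of the next sample

**Lemma 2.** *Let $n=m^{2\nu+4}$ and $1\le k\le N-n$. The total variation distance satisfies*

$$\mathbb E\,\mathrm{TV}(q_{w(k)},q_{w'(k)})^2\le Cm^{-2\nu-2}.$$

*Proof.* We first describe $n$ steps of one source to accuracy $\varepsilon=\sigma^2$. Omit the index $i$ and put

$$\Theta=\max_{0\le l\le n}\sum_{j=1}^l\ln(2b|z(j)|+b\varepsilon),\qquad \ell=\lceil\Theta+\ln(1/\varepsilon)\rceil .$$

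Round $z(1)$ to a point $\zeta$ of the grid $e^{-\ell}\mathbb Z$. Since $|F(\zeta)-F(z)|=b|\zeta+z||\zeta-z|$, induction shows that the orbit of $\zeta$ stays within $\varepsilon$ of the true orbit for $n$ steps. The description $Q=(\ell,\zeta)$ has entropy

$$H(Q)\le H(\ell)+\mathbb E\ell+1\le\mathbb E\ell+\ln\mathbb E\ell+2 .$$

By (6) and $\iota\ge0$,

$$\Theta\le\sum_{j=1}^n\Big[\iota(j)+\ln\Big(1+\frac{\varepsilon}{2|z(j)|}\Big)\Big]+\ln\rho(z(1))+\ln\sum_{j=1}^{n+1}\frac1{\rho(z(j))}.$$

We have $\mathbb E[1/\rho(z)]\le1$, and (H1) gives $\mathbb E\ln\rho(z)\le C$ and $\mathbb E|z|^{-1/4}\le C$. Using $\ln(1+t)\le4t^{1/4}$, we get

$$\mathbb E\Theta\le n\lambda+Cn\varepsilon^{1/4}+C+\ln(n+1).$$

Consequently $H(Q)\le n\lambda+Cm$.

The $m$ descriptions together determine each $u(j)$ with mean square error at most $\sigma^2+m^2\varepsilon^2$. The Gaussian entropy bound yields

$$h(u(1),\dots,u(n))\le n\,[\Lambda+h(\sigma\eta)]+Cm^2 .$$

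By stationarity and the chain rule,

$$h\big(u(k)\,|\,u(k+1),\dots,u(k+n)\big)\le\Lambda+h(\sigma\eta)+Cm^2/n .\tag{15}$$

On the other hand, (12) and Fano's inequality give $H(s|u,w)\le m^{-2\nu-2}$. Since $H(s|w)=\Lambda$,

$$h\big(u(k)\,|\,z(k+1)\big)=h(\sigma\eta)+I(s;u|w)\ge\Lambda+h(\sigma\eta)-m^{-2\nu-2}.\tag{16}$$

Let $\bar q_k$ be the conditional density of $u(k)$ given $u(k+1),\dots,u(k+n)$. The difference of the left sides of (15) and (16) is the mean relative entropy of $q_{w(k)}$ with respect to $\bar q_k$. Pinsker's inequality gives $\mathbb E\,\mathrm{TV}(q_{w(k)},\bar q_k)^2\le Cm^{-2\nu-2}$.

The density $\bar q_k$ depends only on $U$, so the same bound holds for $w'(k)$. The triangle inequality completes the proof. ∎

### 5.2. The density reveals the amplitudes

We shall detect an amplitude when both of its branches are reasonably probable. Put $\delta=(\lambda_0/32)^2$, and call source $i$ *active* at a given time if $\min_sp_i(s|w_i)\ge\delta$.

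**Lemma 3.** *There is $J=J(K,\omega)$ such that each source has the following properties on any segment of $n$ steps, except with probability decaying faster than every power of $n$, uniformly in the source:*

*(a) the sum of $\ln|F_i'(z_i(k))|$ over the segment is at least $n\lambda_0/2$;*

*(b) the segment contains two active times at distance at most $J$.*

*Proof.* Omit the index $i$. Fix any $\kappa>3$ and put $\varphi(z)=\ln(2b\max(|z|,n^{-\kappa}))$. This function has mean at least $\lambda_0$, Lipschitz constant at most $n^\kappa$, and oscillation at most $\kappa\ln n$. By (4), it equals $\ln|F'|$ along the segment except with probability $Cn^{1-\kappa/3}$.

Let $t=\lceil\sqrt n\rceil$. Split $\varphi(z(k))-\mathbb E\varphi$ into the term $\mathbb E[\varphi(z(k))|z(k+t)]-\mathbb E\varphi$ and a remainder. By (H2) and Markov's inequality, the first terms sum to less than $-n\lambda_0/4$ with probability at most $Cn^\kappa\omega(t)$. The remainders are reverse martingale differences in each residue class modulo $t$. By Azuma's inequality, they sum to less than $-n\lambda_0/4$ with probability at most $t\exp[-c\sqrt n/(\kappa\ln n)^2]$. Since $\kappa$ is arbitrary, (a) follows.

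By (H1), $\Pr(|\ln\rho(z)|>x)\le Ce^{-x/2}$. So (a) and (6) give $\sum\iota(k)\ge n\lambda_0/4$ outside a further event of exponentially small probability.

Let $\iota^\circ(k)$ equal $\iota(k)$ at inactive times and 0 at active ones. Then $\mathbb E[e^{\iota^\circ(k)/2}|z(k+1)]\le1+\sqrt\delta$. Successive conditioning gives

$$\Pr\Big(\sum\iota^\circ(k)>n\lambda_0/8\Big)\le e^{n\sqrt\delta-n\lambda_0/16}=e^{-n\lambda_0/32}.$$

Outside these events, the active times contribute at least $n\lambda_0/8$ to $\sum\iota(k)$. Each contributes at most $\ln(1/\delta)$. For large $n$ this proves (b) with $J=\lceil16\ln(1/\delta)/\lambda_0\rceil$. ∎

If source $i$ is active, the density $q_w$ overlaps substantially with its own shift by $2w_i$. We show that, for a typical amplitude vector, such an overlap occurs only at shifts made up of few amplitudes.

Put $r=\lceil\sqrt m\rceil$. Call $\alpha\in\{0,\pm1\}^m$ *short* if it has at most $2r$ nonzero entries. Fix a constant $\tau\ge1$ with $\Pr(|\eta|>\tau)\le\delta/12$.

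**Lemma 4.** *There is a set $W$ of amplitude vectors, whose complement has negligible probability, with the following property. Suppose that $w'\in W$, that $\mathrm{TV}(q_w,q_{w'})\le\delta/12$, and that source $i$ is active for $w$. Then*

$$|w_i-\alpha\cdot w'|\le\tau\sigma\quad\text{for some short }\alpha .$$

*Proof.* In the notation of Lemma 1, let $X(w)$ be the conditional probability, given $w$, that $d^1,\dots,d^r$ are linearly independent and $|d^j\cdot w-d^1\cdot w|\le4\tau\sigma$ for all $j$. Define $W$ by the two conditions

$$P_w(s\text{ is not admissible})\le\delta/12,\qquad X(w)<X_0:=\big(\tfrac14\delta e^{-\Lambda-\Delta/2}\big)^r .$$

The first fails with negligible probability, by (7) and Markov's inequality. For the second, take $B=e^{\Delta/8}$, so that $\Pr(E_B^c)$ is negligible. Since $|d^1\cdot w|\le m$, Lemma 1 gives

$$\Pr(E_B,\ X\ge X_0)\le\frac{(m(2r+1)B)^r\,2m\,(8\tau\sigma)^{r-1}}{X_0}\le\frac m\sigma\big(Cmr\,e^{-3\Delta/8}\big)^r\le e^{-m}.$$

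In the last step we used $1/\sigma\le e^m$ and $r\Delta\ge m\sqrt{\ln m}$.

Now fix $w,w',i$ as in the statement. Draw $s$ from $P_w$ and put

$$v_\pm=\sum_{l\ne i}s_lw_l\pm w_i+\sigma\eta .$$

Then $v_+-v_-=2w_i$. Since source $i$ is active, the densities $q_\pm$ of $v_\pm$ satisfy $\delta q_\pm\le q_w$.

We try to explain each of these two values by means of $w'$. With probability $\min(1,q_{w'}(v_\pm)/q_w(v_\pm))$, give $v_\pm$ a label $s^\pm$ drawn from the distribution

$$s\mapsto P_{w'}(s)\,G_\sigma(v_\pm-s\cdot w')/q_{w'}(v_\pm).$$

Otherwise leave it unlabeled. Multiply the law of this whole experiment by $\delta$. For either sign, the unlabeled outcomes then have mass at most $\int(q_w-q_{w'})_+\le\delta/12$. The measure of the labeled pair $(v_\pm,s^\pm)$ is dominated by $P_{w'}(s)G_\sigma(v-s\cdot w')\,dv$.

Delete the outcomes in which either label is missing, is not admissible for $w'$, or has $|v_\pm-s^\pm\cdot w'|>\tau\sigma$. Each of these six events has mass at most $\delta/12$. What remains induces a measure $\pi$ of mass at least $\delta/2$ on admissible pairs $(s^+,s^-)$. Both of its marginals are dominated by $P_{w'}$, and on its support

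$$|w_i-\alpha\cdot w'|\le\tau\sigma,\qquad\alpha=(s^+-s^-)/2 .\tag{17}$$

Suppose that none of these vectors $\alpha$ is short. A given $\alpha$ forces $s_l^+=\alpha_l$ and $s_l^-=-\alpha_l$ on more than $2r$ coordinates. Its $\pi$-mass is at most the geometric mean of the two marginal bounds, that is,

$$\prod_{l:\,\alpha_l\ne0}\sqrt{p_l(1|w_l')\,p_l(-1|w_l')}\le4^{-r}.$$

A subspace of dimension less than $r$ projects injectively onto fewer than $r$ coordinates, so it contains at most $3^r$ vectors of $\{0,\pm1\}^m$ (Odlyzko's argument [15]). Its mass is therefore at most $(3/4)^r\le\delta/4$. Choosing pairs one after another, we see that $r$-tuples of pairs with linearly independent differences have $\pi^{\otimes r}$-mass at least $(\delta/4)^r$.

By (17), all these tuples belong to the event that defines $X(w')$. By admissibility,

$$\pi(s^+,s^-)\le P_{w'}(s^+)\le e^{\Lambda+\Delta/2}P_{w'}(s^+)P_{w'}(s^-).$$

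Hence $X(w')\ge X_0$, which contradicts $w'\in W$. ∎

### 5.3. The dynamics identifies the sources

**Lemma 5.** *Fix a time $k$. With probability at least $1-e^{-cm}$,*

$$|\beta\cdot z(k+j)-F_i^j(\alpha\cdot z(k))|>\sqrt\sigma\tag{18}$$

*for all $i$, all $1\le j\le J$, and all short $\alpha,\beta$ such that $\alpha_l\ne0$ for some $l\ne i$. Here $F_i^j$ is the $j$th iterate.*

*Proof.* Fix $i,j,\alpha,\beta$ and such an $l$. Condition on all the coordinates of $z(k)$ except $z_l(k)$. The expression inside the modulus is a polynomial in $z_l(k)$ of degree $2^j$, with leading coefficient

$$b_i^{2^j-1}-\beta_l\,b_l^{2^j-1}.$$

By (H3) and $b_i,b_l\ge1$, this coefficient has modulus at least $m^{-K}$. So (18) can fail only within distance $(m^K\sqrt\sigma)^{2^{-j}}$ of one of the $2^j$ complex roots. By (4) and $\sigma\le e^{-cm}$, this has probability at most $e^{-cm}$, with a smaller $c$. The number of choices of $i,j,\alpha,\beta$ is at most $mJ(2m+1)^{4r}=e^{o(m)}$. ∎

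*Proof of (iii).* Fix $k$ in the stated range and put $L=m^{\nu+1}$. Recall that $z'$ has the same law as $z$. By Lemmas 2–5 and (4), the following statements hold together, except with probability $O(m^{-\nu-1})$.

1. At every time $t\in[k-r,k+L]$, we have $\mathrm{TV}(q_{w(t)},q_{w'(t)})\le\delta/12$ and $w'(t)\in W$, and $z'$ satisfies the conclusion of Lemma 5.
2. At all these times, $|z_i(t)|\ge\sigma^{1/4}$ for every $i$.
3. Every $z_i$ satisfies Lemma 3(b) on each segment $[t-r,t-1]$ with $t\in[k,k+L]$, and Lemma 3(a) on $[k,k+L-1]$.

Take any $i$ and any $t\in[k,k+L]$. Choose two active times $t_1$ and $t_1+j$ in $[t-r,t-1]$, with $1\le j\le J$. Apply Lemma 4 at both times and absorb the signs into the short vectors. This gives short $\alpha$ and $\beta$ with

$$|z_i(t_1)-\alpha\cdot z'(t_1)|\le\tau\sigma,\qquad|z_i(t_1+j)-\beta\cdot z'(t_1+j)|\le\tau\sigma .$$

The map $F_i^j$ has Lipschitz constant at most $C$ on $[-1,1]$, so

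$$|\beta\cdot z'(t_1+j)-F_i^j(\alpha\cdot z'(t_1))|\le C\sigma<\sqrt\sigma .$$

By Lemma 5, $\alpha_l=0$ for all $l\ne i$. Also $\alpha_i\ne0$, since $|z_i(t_1)|>\tau\sigma$. Hence $|w_i(t_1)-w_i'(t_1)|\le\tau\sigma$. As $F_i$ is even and $|F_i'|\le4$,

$$|z_i(t)-z_i'(t)|\le4^r\tau\sigma\le\sqrt\sigma\qquad\text{for all }t\in[k,k+L].$$

Thus the signals are separated. Contraction in reverse time, as in [4], now removes the noise. The last bound and statement 2 give

$$|z_i(t+1)-z_i'(t+1)|=b_i|z_i(t)+z_i'(t)|\,|z_i(t)-z_i'(t)|\ge(1-\sigma^{1/4})\,|F_i'(z_i(t))|\,|z_i(t)-z_i'(t)| .$$

Iterating over $t=k,\dots,k+L-1$ and using Lemma 3(a), we obtain

$$|z_i(k)-z_i'(k)|\le(1-\sigma^{1/4})^{-L}e^{-\lambda_0L/2}\le e^{-m^\nu}$$

for all $i$ simultaneously. This proves (10). ∎

## 6. Conclusions

For many chaotic sources, the noise threshold of separation is given by (1). It is set by the mean information production, and the limit based on the peak production can be passed by a number of decibels proportional to $m$. To leading order, the plain sum of chaotic signals attains the Shannon capacity of the channel without any encoder.

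The transition is complete. On one side every signal is recovered to accuracy $e^{-m^\nu}$, for any prescribed $\nu$, from a record of polynomial length. On the other side only a vanishing fraction of the signal variance can be recovered, however long the record is. Exact knowledge of the final state does not move the threshold beyond the error term in (1).

The result is asymptotic in $m$ and does not give a numerical threshold for the pair of maps studied in [4]. It also leaves the computational cost open: the backward rule examines up to $2^m$ combinations per step, and Section 5 assumes exact sampling from the conditional law. Whether a fast algorithm can approach (1), and whether the transition is narrower than $\sqrt{m\ln m}$, remain open questions.
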